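\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\numberwithin{equation}{section}
\title{Uniform irreducibility of Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R09, 11R32; Secondary 11G50, 33C45.}
\begin{document}
\begin{abstract}
We prove irreducibility theorems for Jacobi polynomials whose parameters grow with the degree or are irrational. If $n$ exceeds an absolute constant and $0\le a,b\le\exp(n^{1/5})$ are integers, then $P_n^{(a,b)}$ has an irreducible factor of degree at least $n-1$; this degree is best possible. A similar theorem holds over every number field. For fixed distinct complex parameters that are not both rational and are not negative integers, the Galois group over any finitely generated field is $A_n$ or $S_n$ in all large degrees.
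\end{abstract}
\maketitle

\section{Introduction}

The Jacobi polynomials
\begin{equation}\label{eq:def}
P_n^{(\alpha,\beta)}(x)=2^{-n}\sum_{j=0}^n\binom{n+\alpha}{n-j}\binom{n+\beta}{j}(x-1)^j(x+1)^{n-j}
\end{equation}
are defined for all complex $\alpha,\beta$. Apart from special identities, one expects their zeros to be conjugate over $\Q(\alpha,\beta)$. For $\alpha=\beta=0$ this is Stieltjes' conjecture, recently proved by Deng \cite{Deng}. Nguyen-Dang \cite{ND} extended Deng's method to fixed integral parameters and to the four pairs $(\pm1/3,\pm1/2)$, and determined the Galois groups. Earlier, Filaseta and Lam \cite{FL} treated Laguerre polynomials with a fixed rational parameter, and Cullinan, Hajir and Sell \cite{CHS} studied a Jacobi family in fixed degree. Here the parameters may be far larger than the degree, and they need not be rational.

\subsection{Integral parameters}

By \cite[Theorem~1.3]{ND}, if $a\ne b$ are fixed nonnegative integers, then $P_n^{(a,b)}$ has Galois group $S_n$ for $n\ge N(a,b)$. The underlying criterion \cite[Theorem~3.1]{ND} requires $a+b=O(n/\log n)$. For $a=b$, irreducibility is obtained there up to about $a=n/16$. We reach a much larger range.

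\begin{theorem}\label{thm:int}
Let $a,b$ be nonnegative integers.
\begin{enumerate}
\item There is an absolute constant $N_0$ such that, if $n\ge N_0$ and $a,b\le\exp(n^{1/5})$, then $P_n^{(a,b)}$ has an irreducible factor over $\Q$ of degree at least $n-1$.
\item Fix $C>0$. If $a,b\le Cn$ and $n$ is large in terms of $C$, the only possible linear factor is $x$. If moreover $a+b$ is odd or $|a-b|\ge n^{3/5}$, the Galois group of the large factor contains the alternating group.
\end{enumerate}
\end{theorem}

The degree $n-1$ cannot be improved, even for $a\ne b$: formula \eqref{eq:center} gives $P_n^{(n+2,n-1)}(0)=0$ for every even $n\ge2$. Under the $abc$ conjecture, part (1) holds with no upper bound on $a,b$ (Corollary~\ref{cor:abc}).

\subsection{Algebraic and complex parameters}

Put
\[
\gamma=-2n-1-\alpha-\beta,
\]
and let $h$ be the absolute logarithmic height. If one of $\alpha,\beta,\gamma$ lies in $\{-1,\dots,-n\}$, then \eqref{eq:def} vanishes at an endpoint or drops in degree.

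\begin{theorem}\label{thm:field}
For every number field $K$ there are $\kappa,C>0$ with the following property. Let $n\ge C$ and $\alpha,\beta\in K$, with $h(\alpha),h(\beta)\le n^\kappa$ and $\alpha,\beta,\gamma\notin\{-1,\dots,-n\}$. If $\alpha,\beta$ are both rational, with least common denominator $q$, assume that $q(n+|\alpha|+|\beta|)\ge Cn$. Then $P_n^{(\alpha,\beta)}$ has an irreducible factor over $K$ of degree at least $n-1$.

If $\alpha,\beta,\gamma$ are distinct and none is an integer in $[-3n/2,-1]$, the Galois group of this factor over $K$ contains the alternating group.
\end{theorem}

This includes fixed rational parameters with a large common denominator. For those satisfying the hypotheses of \cite[Theorem~1.6]{ND}, that theorem leaves a complementary factor of degree $O(n/(\log n)^A)$. For fixed irrational parameters we also settle the linear factor.

\begin{theorem}\label{thm:complex}
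Let $\alpha,\beta\in\mathbb C\setminus\{-1,-2,\dots\}$ be not both rational, and let $K\subset\mathbb C$ be a finitely generated field containing them. For all sufficiently large $n$ the following hold.
\begin{enumerate}
\item If $\alpha\ne\beta$, then $P_n^{(\alpha,\beta)}$ is irreducible over $K$, with Galois group $A_n$ or $S_n$. The group is $S_n$ if none of $\alpha,\beta,\alpha+\beta$ is rational.
\item If $\alpha=\beta$, then $P_n^{(\alpha,\alpha)}$, divided by $x$ when $n$ is odd, is irreducible over $K$.
\end{enumerate}
\end{theorem}

\subsection{The cross-ratio method}

In the variable $t=(1-x)/2$, a large prime dividing $\alpha+j$, $\beta+j$ or $\gamma+j$ usually gathers $j$ zeros near $0$, $1$ or $\infty$. The cluster can disappear when the prime divides all the coefficients. We do not estimate this content. Instead we use that such a prime divides three numbers whose shifts add up to $2n+1$, which forces many clusters to survive.

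An energy inequality then shows that a large Galois-stable set must meet nearly all clusters in the same proportion. Inertia forbids this, so one orbit contains almost every zero. If two zeros remained, we could average the logarithm of a cross ratio over two zeros inside the orbit and two outside. The clusters make the sum over all places positive, contrary to the product formula. Since cross ratios are projectively invariant, each place can be treated in its own coordinate.

The sums of projective root distances, and their estimation by a Wronskian, come from \cite{Deng,ND}. Section~\ref{sec:int} follows the resultant comparison of those papers and the cycle argument of \cite[\S5]{ND}. The regularized adelic energy is a standard tool from equidistribution theory; see \cite{FRL}.

\subsection{Organization}

Section~\ref{sec:local} contains the local estimates. Sections~\ref{sec:global} and~\ref{sec:galois} prove Theorem~\ref{thm:field}. Sections~\ref{sec:int} and~\ref{sec:irr} prove Theorems~\ref{thm:int} and~\ref{thm:complex}. Section~\ref{sec:further} records what is not proved. The appendix establishes one elementary inequality.

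\section{Local estimates}\label{sec:local}

Enlarging $K$, we assume it is Galois over $\Q$. Write $\alpha_0=\alpha$, $\alpha_1=\beta$, $\alpha_\infty=\gamma$; these are elements of $K\setminus\{-1,\dots,-n\}$. Put $H=\log n+h(\alpha)+h(\beta)$. Implied constants depend only on $K$ unless stated otherwise, and $(\xi)_j$ is the rising factorial.

\subsection{The root identity}

Define $F_k(t)$ by
\[
\cF(X)=(1+X)^{\alpha+n}(1+tX)^{\gamma+n}=\sum_kF_k(t)\frac{X^k}{k!}.
\]
The following formulas for $F=F_n$ are classical \cite[Chapter~IV and Theorem~6.71]{Sz}:
\begin{gather}
F(t)=n!P_n^{(\alpha,\beta)}(1-2t)=\sum_{i=0}^n\binom ni\prod_{j=i+1}^n(\alpha+j)\prod_{j=n-i+1}^n(\gamma+j)\,t^i,\label{eq:coef}\\
t(1-t)F''+(\alpha+1-(\alpha+\beta+2)t)F'+n(n+\alpha+\beta+1)F=0,\label{eq:ode}\\
\disc F=\pm\prod_{j=1}^nj^j\bigl((\alpha+j)(\beta+j)(\gamma+j)\bigr)^{j-1}.\label{eq:disc}
\end{gather}
The zero set $Z$ of $F$ consists of $n$ distinct points other than $0,1$. The six M\"obius maps permuting $0,1,\infty$ carry $Z$ to the zero sets with the $\alpha_s$ permuted accordingly; we call them \emph{symmetries}. In characteristic $p$, a nonzero solution of \eqref{eq:ode} of degree less than $p$ has no multiple zero outside $\{0,1\}$, as its lowest Taylor term shows.

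Let $L$ be the splitting field of $F$ over $K$, and $\Gamma=\Gal(L/K)$. For a place $v$ of $L$, let $|\cdot|=|\cdot|_v$ extend the usual absolute value on $\Q$. \emph{Every sum over places carries the weights $[L_v:\Q_v]/[L:\Q]$.} With $\log^\pm x=\max(0,\pm\log x)$, we have $h(\xi)=\sum_v\log^\pm|\xi|_v$ for $\xi\ne0$. For $\xi\in K^\times$, each $\bigl|\log|\xi|_v\bigr|$ is $O(h(\xi))$. At finite places $\|\cdot\|$ is the Gauss norm.

The first-order differential equation of $\cF$ gives
\begin{equation}\label{eq:rec}
F_{k+1}=f_kF_k-e_kF_{k-1},\qquad f_k=\alpha+\gamma t+(n-k)(1+t),\quad e_k=k(\beta+k)t.
\end{equation}
Let $U_0=0$, $U_1=1$, and let $U_k$ satisfy this recurrence for $k\ge1$. Variation of constants gives
\begin{equation}\label{eq:U}
\sum_kU_k\frac{X^k}{k!}=\cF(X)\int_0^X\frac{d\xi}{(1+\xi)(1+t\xi)\cF(\xi)}.
\end{equation}
Induction gives $F_{n-1}U_n-F_nU_{n-1}=e_1\cdots e_{n-1}$, and comparison of coefficients gives $(1-t)F'+nF=-n(\beta+n)F_{n-1}$. Hence
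\begin{equation}\label{eq:root}
(1-z)F'(z)U_n(z)=-n!\,(\beta+1)_n\,z^{n-1}\qquad(z\in Z).
\end{equation}

Put $m=n+|\beta|$ at an infinite place and $m=\max(1,|\beta|)$ at a finite one. Every factor of $(\beta+1)_n$ has absolute value at least $e^{-O(H)}$. If $\beta+j_0$ is the smallest, then $|\beta+j|\ge|j-j_0|$ at a finite place and $|\beta+j|\ge|j-j_0|/2$ at an infinite one. Treating large $|\beta|$ directly, we obtain
\begin{equation}\label{eq:poch}
|(\beta+1)_n|\ge m^ne^{-O(n+H)}\quad(v\mid\infty),\qquad
|(\beta+1)_n|\ge m^n|n!|\,e^{-O(H)}\quad(v\nmid\infty).
\end{equation}

\subsection{Root distances}

A \emph{chart} at $v$ is a M\"obius function $T(t)$; the standard chart is $T=t$. Put
\[
\delta_v(z,z')=\log\frac{\epsilon_v\max(1,|T(z)|)\max(1,|T(z')|)}{|T(z)-T(z')|}\ge0,\qquad
R_v(z)=\sum_{z'\in Z\setminus\{z\}}\delta_v(z,z'),
\]
where $\epsilon_v=2$ for $v\mid\infty$ and $\epsilon_v=1$ otherwise. In the standard chart at a finite place,
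\begin{equation}\label{eq:row}
R_v(z)=\log\|F\|-\log|F'(z)|+(n-2)\log^+|z|.
\end{equation}
At an infinite place this holds up to $O(n)$, with the Mahler measure in place of $\|F\|$.

\begin{lemma}\label{lem:row}
Each place has a chart in which, for all $z\in Z$,
\begin{enumerate}
\item[(a)] $R_v(z)\ll n+H$ if $v\mid\infty$;
\item[(b)] $R_v(z)\le2n\log p/(p-1)+O(H)$ if $v\mid p$.
\end{enumerate}
If $\alpha,\beta\in\Z_p$ at $v$, then in the standard chart
\begin{enumerate}
\item[(c)] $R_v(z)\le R_v(z)-\log\|F/n!\|\ll H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=\max_s|\alpha_s|$. Suppose first that $M\le100n$ if $v\mid\infty$, or $M\le1$ if $v\mid p$. Use the standard chart. A symmetry changes $R_v(z)$ by $O(n)$ in the first case and not at all in the second. So we may assume $1/2\le|z|\le2$, respectively $|z|=1$.

At an infinite place, $|U_n(z)|$ and the Mahler measure of $F$ are at most $n^ne^{O(n)}$. At a finite place, $|U_n(z)|,\|F\|\le1$. Now \eqref{eq:root}--\eqref{eq:row} give (a) and (b). If $\alpha,\beta\in\Z_p$, then $\cF^{\pm1}$ have coefficients in $\Z_p[t]$. Thus $\|F/n!\|\le1$, and $|U_n(z)/n!|\le n$ by \eqref{eq:U}. The same formulas give (c).

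For larger $M$, apply a symmetry so that $|\beta|\le|\alpha|\le|\gamma|=M$. Put $\varrho=\sqrt{nm}$ if $v\mid\infty$ and $\varrho=\sqrt m$ otherwise. Take for $T$ a multiple of $\alpha+\gamma t$ with $|T|=|\alpha+\gamma t|/\varrho$.

By \eqref{eq:rec}, $F(z)=0$ is the determinant of the symmetric tridiagonal matrix with diagonal $f_k(z)$ and off-diagonal $\sqrt{e_k(z)}$. A largest coordinate of a kernel vector gives an index $k$ with $|f_k(z)|\le\epsilon_v\varrho\sqrt{|z|}$. At an infinite place this yields $|\alpha+\gamma z|\le2\varrho(1+|z|)$. As $2\varrho\le0.21M$ and $|\alpha|\ge0.48M$, we get $1/5\le|z|\le2$ and $|T(z)|\le6$. At a finite place $|\alpha|=M>\varrho$, and we get $|z|=1$ and $|T(z)|\le1$.

The recurrence now gives $|U_n(z)|\le\varrho^{n-1}$, and the leading coefficient of $F$ has absolute value $M^n$; at an infinite place both hold up to a factor $e^{O(n)}$. Up to $O(n)$ at an infinite place, \eqref{eq:root} therefore gives
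\[
R_v(z)=\log\frac{M^n(\varrho/M)^{n-1}}{|F'(z)|}\le\log\frac{M\varrho^{2n-2}}{|n!\,(\beta+1)_n|}.
\]
Apply \eqref{eq:poch} and $\log M\ll H$.
\end{proof}

\begin{lemma}\label{lem:sep}
Every $z\in Z$ has $h(z)\ll H\log n$. There are radii $0<r_v(z)\le1$ such that $\epsilon_vr_v(z)\le|z-z'|_v$ for all other $z'\in Z$, and $\sum_v\log(1/r_v(z))\ll H\log n$.
\end{lemma}

\begin{proof}
The coefficient of $t^j$ in $F/F(0)$ is $\binom nj\prod_{i\le j}(\gamma+n+1-i)/(\alpha+i)$. At $t=z$, some nonconstant term has absolute value at least $1$, or at least $1/n$ if $v\mid\infty$. Hence
\[
\log^-|z|\le\log^+|\gamma|+\sum_{i\le n}i^{-1}\log^-|\alpha+i|,
\]
with an extra $O(\log n)$ if $v\mid\infty$. Summing over $v$ bounds $h(z)$.

Let $Q=\max(1,|\alpha|,|\beta|)\max(1,|z|^{-1},|1-z|^{-1})$, multiplied by a large constant times $n$ if $v\mid\infty$. Repeated differentiation of \eqref{eq:ode} gives $|F^{(k)}(z)/F'(z)|\le Q^{k-1}$. Any other zero $z'$ satisfies
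\[
1+\sum_{k=2}^n\frac{F^{(k)}(z)}{k!\,F'(z)}(z'-z)^{k-1}=0.
\]
So we may take $1/r_v(z)=2Q$ for $v\mid\infty$, $p^{1/(p-1)}Q$ for $v\mid p\le n$, and $Q$ otherwise.
\end{proof}

\subsection{Clusters and reduction}

In this subsection $v\mid p$, the prime $p$ is unramified in $K$, and $\alpha,\beta$ are integral at $v$. We use the standard chart.

Suppose $p>n$. For each $s$, at most one $j\in[1,n]$ has $|\alpha_s+j|<1$. Call it $j_s$ and put $\lambda_s=-\log|\alpha_s+j_s|$; if there is none, put $j_s=\lambda_s=0$. Let $\lambda=\min_s\lambda_s$ if $j_0+j_1+j_\infty=2n+1$, and $\lambda=0$ otherwise. When $\lambda_s>\lambda$, we call the set of zeros reducing to $s$ a \emph{cluster}, of \emph{length} $j=j_s$, \emph{weight} $w=\lambda_s-\lambda$ and \emph{multiplicity} $\nu=w/\log p\in\Z$.

\begin{lemma}\label{lem:cluster}
A cluster has $j$ elements, and they satisfy $\delta_v(z,z')=\delta_v(z,s)=w/j$. Every unclustered zero is alone in its residue class, which is not $0,1$ or $\infty$. The inertia group at $v$ is cyclic. A generator fixes the unclustered zeros and acts on a cluster as $\gcd(j,\nu)$ cycles of equal length. If $p>2n$ there are at most two clusters, and the sum of their lengths is at most $n$.
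\end{lemma}

\begin{proof}
The coefficient of $t^i$ in \eqref{eq:coef} has valuation $\lambda_0\mathbf1_{i<j_0}+\lambda_\infty\mathbf1_{i>n-j_\infty}$, measured by $-\log|\cdot|$. If $j_0+j_\infty\le n$, then $\lambda=0$ and the coefficient of $t^{j_0}$ is a unit. Otherwise the identity
\[
\beta+(2n+1-j_0-j_\infty)=-(\alpha+j_0)-(\gamma+j_\infty)
\]
shows that $\sum j_s=2n+1$ and $\lambda=\min(\lambda_0,\lambda_\infty)$. Two of the $\lambda_s$ then equal $\lambda$, so there is at most one cluster.

In both cases the least valuation is $\lambda$. If $\lambda_0=\lambda$, no zero reduces to $0$. If $\lambda_0>\lambda$, the descending part of the Newton polygon is the edge from $(0,\lambda_0)$ to $(j_0,\lambda)$, with all intermediate points strictly above it. Its residual polynomial is a separable binomial, which gives the distances. The symmetries treat $s=1,\infty$, and \eqref{eq:ode} treats the other residue classes.

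Inertia is tame because $p>n$, and it preserves residue classes. On the cluster at $0$ it acts through the character $\tau\mapsto\tau(z)/z\bmod v$. This character is independent of $z$, and its order is the denominator of $\nu/j$. Distinct zeros in the cluster have ratio $\not\equiv1$, so every cycle has that length.

Finally, if all $\lambda_s>0$, then $\sum j_s\equiv2n+1\pmod p$. For $p>2n$ this is an equality, so three clusters cannot occur.
\end{proof}

\begin{lemma}\label{lem:nonsplit}
Let $p$ be of any size, and suppose that the residues of $\alpha,\beta$ are not both in $\F_p$. Then
\[
\sum_{z\in Z}R_v(z)\ge\Bigl(\frac{n^2}{2p}-\frac n2\Bigr)\log p.
\]
If $z\in Z$ and $z,1-z$ are units, then $R_v(z)=0$ unless
\begin{equation}\label{eq:pcurv}
(\alpha^p-\alpha)+(\gamma^p-\gamma)z^p\equiv0\pmod v.
\end{equation}
This congruence holds in at most one residue class. If $z$ is also fixed by inertia, then
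\[
R_v(z)\le\Bigl(\frac n{p-1}-\frac n{2p}+\frac32\Bigr)\log p.
\]
\end{lemma}

\begin{proof}
The constant or the leading coefficient of $F$ is a unit. Thus $\|F\|=1$ and $\sum R_v(z)=-\log|\disc F|$. The factors $j^j$ with $p\mid j$ in \eqref{eq:disc} give the first bound.

Modulo $v$, the recurrence \eqref{eq:rec} has period $p$ and $e_0=0$. So $F\equiv F_p^{\lfloor n/p\rfloor}F_{n_0}$, where $n_0=n\bmod p$. The value $F_p(z)$ reduces to the left side of \eqref{eq:pcurv}, so the reduction of $F_p$ is the $p$th power of a nonzero polynomial of degree at most one. Hence $F_{n_0}$ solves \eqref{eq:ode} modulo $v$, and $F'(z)$ is a unit unless \eqref{eq:pcurv} holds.

Suppose it holds. Since $z\not\equiv1$, the value $F_p(1)\equiv\beta-\beta^p$ is a unit, and therefore so is $(\beta+1)_n$. Put $M_k=\left(\begin{smallmatrix}f_k(z)&-e_k(z)\\1&0\end{smallmatrix}\right)$. Then
\[
M_{p-1}\cdots M_0=\begin{pmatrix}F_p(z)&0\\F_{p-1}(z)&0\end{pmatrix}
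\]
has square zero modulo $v$. If inertia fixes $z$, all entries are unramified over $\Q_p$. So any product of $2p$ consecutive $M_k$ starting at a multiple of $p$ is divisible by $p$. Now $U_n(z)$ is an entry of $M_{n-1}\cdots M_1$, which contains at least $n/(2p)-3/2$ disjoint such products. Apply \eqref{eq:root}.
\end{proof}

\section{The cross-ratio comparison}\label{sec:global}

\subsection{The weight of the clusters}

Call $p$ \emph{bad} if it ramifies in $K$, or if at some place above $p$ either $\alpha$ or $\beta$ is not integral, or a nonzero difference $\sigma\alpha_s-\alpha_s$ with $\sigma\in\Gal(K/\Q)$ is not a unit. Above a good prime, each $\alpha_s$ either lies in $\Z_p$ or has residue outside $\F_p$. A place is \emph{large} if it lies above a good prime $p>2n$. Except in Section~\ref{sec:int}, clusters are taken at large places. The weight of a family of clusters is the sum of their weights, with our convention for sums over places.

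Define $u=u_0+u_1+u_\infty$ and $\Theta$ by
\begin{align*}
u_s&=\sum_{v\nmid\infty}\log^+|\alpha_s|_v+\sum_{v\mid\infty}\log(n+|\alpha_s|_v)-\frac{\log n}{[\Q(\alpha_s):\Q]}\ge0,\\
\Theta&=1+\frac H{\log n}+\sum_{p\text{ bad}}\Bigl(\frac{\log p}{p-1}+\frac Hn\Bigr).
\end{align*}
Note that $H\ll u+\log n$. If $\alpha,\beta$ are not both rational, two of the $\alpha_s$ are irrational, so $u\ge\log n$. If both are rational, $u\ge\log(q(n+|\alpha|+|\beta|)/n)$. Thus $u\ge\log C$ in Theorem~\ref{thm:field}.

We work in one of two settings:
\begin{enumerate}
\item[(I)] $h(\alpha),h(\beta)\le n^\kappa$;
\item[(II)] $K=\Q$, and $\alpha,\beta$ are integers in $[0,\exp(n^{1/5})]$.
\end{enumerate}
In this section and the next, $o(1)$ denotes a quantity that can be made arbitrarily small by taking $\kappa$ small and then $n$ and $u$ large. Implied constants do not depend on $\kappa$. Every finite set of primes satisfies
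\begin{equation}\label{eq:few}
\sum\frac{\log p}{p-1}\le\log\Bigl(2+\sum\log p\Bigr)+O(1).
\end{equation}
For the bad primes, $\sum\log p\ll H$ in general, and $\sum\log p\ll u$ for rational parameters. Hence $\Theta=o(u)$. All multiplicities are at most some $V$ with $1\le V\ll H/\log n$.

\begin{lemma}\label{lem:equi}
Put $W_s(j)=\sum_{v\text{ large}}\log^-|\alpha_s+j|_v$. Uniformly in $x\le n$ and in the residue class,
\[
\sum_{1\le j\le x,\ j\equiv c\ (q)}W_s(j)=\frac{u_sx}q+O(n\Theta).
\]
\end{lemma}

\begin{proof}
The product formula gives
\[
\sum_{v\nmid\infty}\log^-|\alpha_s+j|=u_s+\frac{\log n}{[\Q(\alpha_s):\Q]}-\sum_{v\mid\infty}\log\frac{n+|\alpha_s|}{|\alpha_s+j|}.
\]
By \eqref{eq:poch}, the last sum, which is nonnegative, and the bad primes contribute $O(n\Theta)$ in total.

A place above a good $p\le2n$ contributes only if $\alpha_s\in\Z_p$. Count the $j$ in one class modulo $p^k$ for each $k\ll H/\log p$. If $p\nmid q$, this gives $(x/q)\log p/(p-1)+O(H)$. If $p\mid q$, it gives at most $2(x/q)v_p(q)\log p+O(H)$, and these main terms sum to $O(n)$. Finally, by the prime ideal theorem for $\Q(\alpha_s)$, the sum of $\log p/(p-1)$ over the places with $p\le2n$ and $\alpha_s\in\Q_p$ is $\log n/[\Q(\alpha_s):\Q]+O(1)$.
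\end{proof}

\begin{lemma}\label{lem:survive}
For every integer $q\ge2$, the family $\cC_q$ of clusters with $j\ge n/50$ and $q\nmid j$ has weight at least $nu/40$.
\end{lemma}

\begin{proof}
Put $\psi(j)=(2n+1-3j)/(3n)$ and $\phi(j)=\psi(j)-\mathbf1_{q\mid j}\max(\psi(j),0)$. At a place with $\lambda>0$ we have $\sum_s\phi(j_s)\le\sum_s\psi(j_s)=0$. Lemma~\ref{lem:equi} and partial summation therefore give
\[
\sum_{\text{clusters}}\phi(j)w\ge\sum_{s,j}\phi(j)W_s(j)=\Bigl(\frac16-\frac2{9q}+o(1)\Bigr)nu\ge\Bigl(\frac1{18}+o(1)\Bigr)nu.
\]
Here $\phi\le1$. Lengths divisible by $q$ contribute at most $0$, and lengths below $n/50$ contribute at most $(1/50+o(1))nu$.
\end{proof}

\subsection{The large orbit}

\begin{proposition}\label{prop:energy}
Let $\cA\subset Z$ have $d$ elements, $1\le d\le n/2$. Suppose that, for every $q\ge2$, the members of $\cC_q$ with $\nu\le V$ at places whose inertia group preserves $\cA$ have weight at least $\eta nu$. Then $d\ll V^4(\log n)^2/\eta$.
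\end{proposition}

\begin{proof}
Put $\rho=d/n$ and $c(z)=\mathbf1_{\cA}(z)-\rho$, so that $\sum c(z)=0$ and $\sum c(z)^2\le d$. Let
\[
I_v=-\sum_{z\ne z'}c(z)c(z')\log|z-z'|_v-\sum_zc(z)^2\log r_v(z).
\]
The product formula and Lemma~\ref{lem:sep} give $\sum_vI_v\ll dH\log n\ll du(\log n)^2$.

At an infinite place, spread the mass $c(z)$ uniformly on the circle of radius $r_v(z)$ about $z$. The resulting measure has total mass zero and logarithmic energy $I_v$, so $I_v\ge0$. At a finite place, expanding the square shows that
\[
I_v=\int_0^\infty\sum_D\Bigl(\sum_{z\in D,\ r_v(z)\le r}c(z)\Bigr)^2\frac{dr}r\ge0,
\]
where $D$ runs over the closed discs of radius $r$.

Consider a cluster with $j\ge2$, having $\theta j$ elements in $\cA$. For radii in an interval of logarithmic length $w/j$, one disc cuts out exactly this cluster, or its complement if $s=\infty$. So the cluster contributes $wj(\theta-\rho)^2$, and different clusters use different pairs $(r,D)$.

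If inertia preserves $\cA$, the denominator of $\theta$ divides $\gcd(j,\nu)$. At most one fraction of denominator at most $V$ is at distance less than $\rho/(2V^2)$ from $\rho$. If it exists it lies in $(0,1)$, and we let $q\ge2$ be its denominator; otherwise take $q=2$. The clusters in the hypothesis have $q\nmid j$, hence $|\theta-\rho|\ge\rho/(2V^2)$. Therefore $\sum_vI_v\gg\eta ud^2/V^4$.
\end{proof}

If a group acting on $Z$ has no stable subset of size between $d_0<n/4$ and $n/2$, then it has an orbit whose complement has at most $d_0$ elements. Indeed, otherwise all orbits are small, and some union of them has size in $[n/4,n/2]$. Thus $\Gamma$ has an orbit $\cB$ whose complement $\cA$ has $d\ll V^4(\log n)^2$ elements. In both settings $dV=o(n)$.

\subsection{The complementary factor}

\begin{proposition}\label{prop:one}
In either setting, $d\le1$ if $\kappa$ is small and $n,u$ are large.
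\end{proposition}

\begin{proof}
Suppose $d\ge2$. Let $E_v$ be the mean of
\[
\log\left|\frac{(z-y)(z'-y')}{(z-z')(y-y')}\right|_v
\]
over $z\ne z'$ in $\cA$ and $y\ne y'$ in $\cB$. The product formula gives $\sum_vE_v=0$. In \emph{any} chart,
\begin{equation}\label{eq:E}
E_v=\delta_v(\cA,\cA)+\delta_v(\cB,\cB)-2\delta_v(\cA,\cB)\ge\delta_v(\cB,\cB)-\frac2{d(n-d)}\sum_{z\in\cA}R_v(z),
\end{equation}
where $\delta_v$ of two sets is the mean over pairs of distinct points. In particular $E_v\ge-(4/n)\max_{\cA}R_v$. By Lemma~\ref{lem:row}, the infinite places, the bad primes, and the places with $p\le2n$ and $\alpha,\beta\in\Z_p$ contribute at least $-O(\Theta)$.

At the large places use the standard chart. A cluster meeting $\cA$ has $j\le dV$, and its elements have $R_v\le w$. These clusters have weight $o(nu)$ by Lemma~\ref{lem:equi}, so they cost $o(u)$. A member of $\cC_2$ lies in $\cB$ and adds at least $w(j-1)/n^2\gg w/n$ to $\delta_v(\cB,\cB)$. By Lemma~\ref{lem:survive}, the large places contribute $\gg u$.

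There remain the places above good primes $p\le2n$ at which Lemma~\ref{lem:nonsplit} applies. They occur only for irrational parameters, so $u\ge\log n$ and we are in setting (I). Call $p$ exceptional if one of $z$, $1-z$, $z-z'$, with $z\ne z'$ in $\cA$, is not a unit at some place above $p$. These $O(d^2)$ numbers have degree $O(d^2)$ and height $O(H\log n)$. Hence the exceptional primes have $\sum\log p\le n^{O(\kappa)}$. By Lemma~\ref{lem:row}(b) and \eqref{eq:few}, they cost $O(\kappa\log n)=o(u)$.

Above any other $p$, the elements of $\cA$ have distinct residues. So inertia fixes them, and at most one has $R_v\ne0$. Use Lemma~\ref{lem:nonsplit} in \eqref{eq:E}, together with $d(n-d)\ge2(n-2)$ and $n^2\delta_v(\cB,\cB)\ge\sum_ZR_v-2\sum_{\cA}R_v$. This gives
\[
\frac{E_v}{\log p}\ge\frac1{2p}-\frac1{2n}-\Bigl(\frac2{n^2}+\frac1{n-2}\Bigr)\Bigl(\frac n{p-1}-\frac n{2p}+\frac32\Bigr)\ge-O\Bigl(\frac1n+\frac1{p^2}\Bigr).
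\]
These places cost $O(1)$. Altogether $\sum_vE_v>0$, a contradiction.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:field}. It also proves Theorem~\ref{thm:int}(1) when $a+b\ge C_0n$, for an absolute constant $C_0$.

\section{Galois groups}\label{sec:galois}

\begin{proof}[The Galois assertion of Theorem~\ref{thm:field}]
By the classification of finite simple groups, a $4$-transitive group of degree greater than $24$ contains the alternating group \cite[Chapter~4]{Cam}. So we assume that $\Gamma$ is $r$-transitive on $\cB$, with $1\le r\le3$, and prove that it is $(r+1)$-transitive.

\smallskip\noindent\emph{Small blocks.}
Put $n_1=n/(VH)$, and call a large place \emph{crowded} if fewer than $n_1$ zeros are unclustered. Such a place divides some $\alpha_s+l$ with $|l-n|\le n_1+1$: take $l=j$ if there is one cluster, and $l=2n+1-j-k$ if there are two, of lengths $j,k$. These numbers are nonzero by hypothesis. As $w\le V\log p$, the clusters at crowded places have weight $O(n_1VH)=o(nu)$. We discard them.

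Fix $r$ points of $\cB$. By $r$-transitivity, they are all unclustered at a proportion $\gg(VH)^{-3}$ of the $\Gamma$-conjugates of any uncrowded place. There inertia fixes them. By Proposition~\ref{prop:energy}, their pointwise stabilizer has an orbit whose complement has size at most $n^{O(\kappa)}$.

Let $G$ be the stabilizer of $r-1$ points, acting transitively on the rest $\cB'$ of $\cB$. Write $z\sim z'$ if $z'$ lies outside the large orbit of $G_z$. This relation is symmetric, since $[G_z:G_{z,z'}]=[G_{z'}:G_{z,z'}]$. It is transitive, since these indices are submultiplicative and $n^{O(\kappa)}<n/2$. Its classes are blocks of some size $q\le n^{O(\kappa)}$. We must show that $q=1$, so suppose $q\ge2$.

\smallskip\noindent\emph{A linear relation.}
Take a member of $\cC_q$, at the point $s$ and of length $j$. After conjugating the place, an inertia generator $\tau$ lies in $G$. Since $q\nmid j$, some block contains a point $z$ of the cluster and a point $z'$ outside it. The lengths of the $\tau$-cycles meeting a block are proportional to the sizes of their intersections with it. The cycle of $z$ has length at least $n/(50V)>q$, so $z'$ is not fixed. Hence $z'$ belongs to a second cluster at the same place, at the point $s'$ and of length $k$. Moreover $j/k=P/Q$ with coprime $1\le P,Q\le qV$.

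It follows that the place divides
\[
Q(\alpha_s+j)-P(\alpha_{s'}+k)=Q\alpha_s-P\alpha_{s'}.
\]
The nonzero numbers of this form account for weight $O(q^2V^3H)=o(n)$. Each pair of parameters satisfies at most one exact relation $Q\alpha_s=P\alpha_{s'}$, and then $R=P+Q\ge3$ because the parameters are distinct. For such a relation $j=Pi$ and $k=Qi$ with $i\le n/R$. By Lemma~\ref{lem:equi}, it accounts for weight at most $(u_s+u_{s'})n/R+o(nu)$. Lemma~\ref{lem:survive} therefore forces an exact relation with $R\le100$.

\smallskip\noindent\emph{The third parameter.}
By symmetry, say $Q\alpha=P\beta$. Then $u_\infty=u/3+O(1)$, and
\[
P(\gamma+l)+R(\alpha+j)=P(l-2n-1)+Rj,
\]
with a similar identity for $\beta$. So if $p>300n$ and $\lambda_\infty>0$, then $\lambda_0=\lambda_1=0$ unless $j_\infty\equiv2n+1\pmod R$. The large places with $p\le300n$ carry weight $O(n\Theta)$. By Lemma~\ref{lem:equi}, the members of $\cC_q$ that are the only cluster at their place have weight at least
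\[
\Bigl(1-\frac13-\frac12-\frac1{50}\Bigr)nu_\infty-o(nu)\gg nu.
\]
One of them is at an uncrowded place, although we showed that a second cluster must exist there. Hence $q=1$.
\end{proof}

\section{Integral parameters}\label{sec:int}

It remains to prove Theorem~\ref{thm:int}(2), which with $C=C_0$ also completes part (1). By reflection assume $0\le a\le b\le Cn$. Constants may now depend on $C$, and $o(1)$ refers to $n\to\infty$. Take $K=\Q$, put $N=2n+a+b$, and write
\begin{equation}\label{eq:y}
y(t)=P_n^{(a,b)}(1-2t)=[X^n](1+(1-t)X)^{n+a}(1-tX)^{n+b}\in\Z[t].
\end{equation}

By Lemma~\ref{lem:cluster}, each prime $p\in(N-n,N]$ gives an element of $\Gamma$ that is a single cycle of length $N+1-p$. The prime number theorem with its classical error term then gives an orbit missing only $O(n/(\log n)^3)$ zeros. Suppose that $z\ne1/2$ is one of these. Its degree is $d\ll n/(\log n)^3$, its height is $O((\log n)^2)$, and its conjugates lie in $(0,1)$. Let $x_0,x_1$ be the geometric means of the conjugates of $z$ and of $1-z$.

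\subsection{The real estimate}

Put $\Omega=(n+a)!(n+b)!/(n!(n+a+b)!)$. The Gaussian quadrature weight at a zero $\zeta$ of $y$ is \cite[(15.3.1)]{Sz}
\begin{equation}\label{eq:gauss}
\omega_\zeta=\int_0^1\frac{y(t)\,t^a(1-t)^b}{(t-\zeta)y'(\zeta)}\,dt=\frac{\Omega}{\zeta(1-\zeta)y'(\zeta)^2}.
\end{equation}
We bound it by Markov's classical argument. The function $f=t^{-a}(1-t)^{-b}$ is a positive combination of powers $t^{-i}$ and $(1-t)^{-i}$, so $f^{(2n)}\ge0$ on $(0,1)$. Its Hermite interpolant of degree at most $2n-1$ at the zeros therefore lies below $f$. Integrating against the weight gives $\sum\omega_\zeta f(\zeta)\le1$, whence $y'(\zeta)^2\ge\Omega f(\zeta)$.

For finite $v$ put $D_v=-\log|y'(z)|_v+(n-2)\log^+|z|_v$. The product formula gives
\begin{equation}\label{eq:lower}
\sum_{v\nmid\infty}D_v\ge(n-2)h(z)+\tfrac12(\log\Omega-a\log x_0-b\log x_1).
\end{equation}

\subsection{The finite places}

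Fix a small $\varepsilon>0$. By Lemma~\ref{lem:row}(c), $D_v\ll\log n$, so the primes $p\le\varepsilon n$ contribute $O(\varepsilon n)$. Consider next the places with $p>\varepsilon n$ at which $z$, $1-z$, or a nonzero number $i-(i+k)z$ with $0\le i,k\le2C+2$ is not a unit. There its valuation is at least $(\log p)/d$ in absolute value. So these places contribute $O(d(1+h(z)))=o(n)$.

At the remaining places $p^2>N$, and the integration in \eqref{eq:gauss} introduces at most one factor $p$ in a denominator. Thus
\[
D_v\le(1+v_p(\Omega))\log p+\log\|y\|_v.
\]
Write $n=mp+n_0$, $n+a=ip+a_0$, $n+b=kp+b_0$, with remainders in $[0,p)$. Then $v_p(\Omega)=-\lfloor(a_0+b_0-n_0)/p\rfloor$. Reducing \eqref{eq:y} modulo $p$ gives three cases.
\begin{itemize}
\item If $a_0+b_0<n_0$, then $y\equiv0$, so $D_v\le\log p$.
\item If $a_0+b_0\ge n_0+p$, then $D_v\le0$.
\item Otherwise $D_v\le\log p$, and $y\equiv y_0Y^p$, where $y_0\not\equiv0$ has degree less than $p$ and $Y=[X^m](1+(1-t)X)^i(1-tX)^k$. If $Y(z)$ is a unit, then $y_0$ solves \eqref{eq:ode} modulo $p$, so $D_v=0$.
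\end{itemize}
For $p>n/2$ we have $Y=1$ or $Y=i-(i+k)t$, so $Y(z)$ is a unit unless it is zero.

Put $A=1+a/n$, $B=1+b/n$, $S=A+B$, and $\mu(E)=\int_Ex^{-2}dx$. With braces for fractional parts, define
\begin{align*}
\cC&=\bigl\{x\in(0,2):\{Ax\}+\{Bx\}<\{x\}\bigr\},\\
\cV&=\Bigl\{x\in[1,2):0\le\{Ax\}+\{Bx\}-\{x\}<1,\ z=\frac{\lfloor Ax\rfloor}{\lfloor Ax\rfloor+\lfloor Bx\rfloor}\Bigr\}.
\end{align*}
A remaining place with $p>n/2$ has $D_v\le0$ unless $n/p\in\cC\cup\cV$. This set is a union of $O(1)$ intervals in $[1/A,2)$. The prime number theorem gives
\[
\sum_{v\nmid\infty}D_v\le\bigl(\mu(\cC)+\mu(\cV)+\tfrac12+O(\varepsilon)+o(1)\bigr)n.
\]
Set
\begin{align*}
\Lambda&=2h(z)-(A-1)\log x_0-(B-1)\log x_1+A\log(A/S)+B\log(B/S),\\
\Xi&=2\mu(\cC)+1-S\log S+(S-1)\log(S-1).
\end{align*}
Comparison with \eqref{eq:lower} and Stirling's formula yield $\Lambda\le\Xi+2\mu(\cV)+O(\varepsilon)+o(1)$. This contradicts Lemma~\ref{lem:num}. So every zero other than $t=1/2$, that is $x=0$, lies in the large orbit.

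\subsection{The Galois group}

Suppose that $\Gamma$ has nontrivial blocks of size $q$ on the large orbit. The support of a single cycle longer than $n/2$ is a union of blocks. Hence every prime in $(N-n,N-n/2]$ is congruent to $N+1$ modulo $q$. There are $(1/2+o(1))n/\log n$ such primes. Counting integers excludes $q>n^{1/4}$. For smaller $q$, the Brun--Titchmarsh bound $n/(\varphi(q)\log(n/2q))$ forces $\varphi(q)\le2$. The prime number theorem modulo $3$ and $4$ leaves only $q=2$, with $N$ even.

In that case $a+b$ is even, so $b-a\ge n^{3/5}$ by hypothesis. The prime number theorem holds in intervals of length $x^{7/12+\varepsilon}$ \cite{Hux}. So there is a prime $p$ with
\[
\max\bigl(n+a,(N-n)/2\bigr)<p<N/2-1,\qquad 3p\ne N+1+b.
\]
By Lemma~\ref{lem:cluster}, an inertia generator has a cycle of odd length $N+1-2p\ge3$. Its only other possible nontrivial cycle has the different length $p-b$. Blocks of size two define an involution without fixed points that commutes with $\Gamma$. It would preserve the odd cycle, which is impossible.

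Thus $\Gamma$ is primitive. A primitive group containing a nontrivial cycle with at least three fixed points contains the alternating group \cite[Corollary~1.3]{Jones}. This proves Theorem~\ref{thm:int}.

\section{Irrational parameters}\label{sec:irr}

We prove Theorem~\ref{thm:complex}, first for algebraic parameters and a Galois number field $K$. Constants may depend on $\alpha,\beta$, and $o(1)$ refers to $n\to\infty$. We have $H\asymp u\asymp\log n$ and $V,\Theta\ll1$. By Theorem~\ref{thm:field}, the main task is to show that for large $n$ a zero $z\in K$ forces $z=1/2$, $\alpha=\beta$ and $n$ odd.

\subsection{The mean height}

Let $\bar h$ be the mean height of the zeros. Let $D\ge2$ be the number of conjugates of the point $(\alpha,\beta)$, and let $m$ of them lie on the line
\[
\ell:\quad(1-z)(X-\alpha)=z(Y-\beta).
\]
Use the standard chart everywhere. In the proof of Lemma~\ref{lem:row} it differs from the chosen chart only above the denominators of $\alpha,\beta$, where $R_v$ changes by $O(n)$. The product formula gives $\sum_v\delta_v(z,z')=h(z)+h(z')+\log2$. Average this over all pairs of zeros. Lemma~\ref{lem:nonsplit} for $p\le n$ and Lemma~\ref{lem:survive} give a constant $c>0$ with
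\begin{equation}\label{eq:hlow}
2\bar h\ge\Bigl(\frac{D-1}{2D}+c\Bigr)\log n.
\end{equation}

On the other hand, $n\bar h\le\sum_vR_v(z)$. The infinite places, the bad primes, and the places with $p\le2n$ and $\alpha,\beta\in\Z_p$ contribute $O(n)$. Since inertia fixes $z$, it lies only in clusters of length at most $V$, so the large places contribute $O(\log n)$.

For $\sigma\in\Gal(K/\Q)$ put $\xi_\sigma=\alpha-\sigma\alpha+(\gamma-\sigma\gamma)z$. It vanishes exactly when $(\sigma\alpha,\sigma\beta)\in\ell$. The primes above which $z$, $1-z$ or a nonzero $\xi_\sigma$ fails to be a unit have $\sum\log p\ll(\log n)^2$. By Lemma~\ref{lem:row}(b) and \eqref{eq:few}, they contribute $O(n\log\log n)$. At any other place, the left side of \eqref{eq:pcurv} is congruent to $\xi_\sigma^p$, where $\sigma$ is the inverse Frobenius. Lemma~\ref{lem:nonsplit} and Chebotarev's theorem give
\begin{equation}\label{eq:hup}
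\bar h\le\Bigl(\frac{m-1}{2D}+o(1)\Bigr)\log n.
\end{equation}

From \eqref{eq:hlow} and \eqref{eq:hup}, $2m-1>D$. Two distinct conjugates of $\ell$ would contain at least $2m-1$ conjugates of $(\alpha,\beta)$. So $\ell$ is defined over $\Q$ and contains them all; in particular it does not depend on $n$. Thus $z=P/(P+Q)$ with coprime nonzero integers $P,Q$, and $r=Q\alpha-P\beta$ is rational. Each $\alpha_s$ then has degree $D$, so $u_s=(1-1/D)\log n+O(1)$.

\subsection{The linear factor}

The weight of the clusters at $0$ is at most $n\bar h$, and it equals $nu_0-\sum_{v\text{ large}}\lambda+O(n)$. So \eqref{eq:hup} gives
\begin{equation}\label{eq:half}
\sum_{v\text{ large}}\lambda\ge(1/2-o(1))nu_0.
\end{equation}
If $\lambda>0$, then $p$ divides the numerator of $r+Qj_0-Pj_1$, which is $O(n)$. The primes $p\ll n$ contribute $O(n)$ to \eqref{eq:half}. At the others,
\[
Pj_1-Qj_0=r,\qquad j_0+j_1+j_\infty=2n+1.
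\]
These equations confine $j_0,j_1,j_\infty$ to single classes modulo $P,Q,P+Q$, respectively. By \eqref{eq:half} and Lemma~\ref{lem:equi}, they have a solution and $|P|,|Q|,|P+Q|\le2$. If $PQ<0$, then $j_0,j_1$ are bounded, contrary to $j_0+j_1>n$. Hence $z=1/2$ and $\alpha-\beta\in\Z$.

By reflection, let $r=\alpha-\beta\ge0$. Write $n=2k+e$ with $e\in\{0,1\}$. As in \cite[Lemma~3.2]{ND},
\begin{equation}\label{eq:center}
\begin{split}
2^nP_n^{(\alpha,\beta)}(0)&=[X^n](1+X)^r(1-X^2)^{n+\beta}\\
&=(-1)^k\binom{n+\beta}k\sum_{i\ge0}\binom r{2i+e}\frac{(-k)_i}{(k+e+\beta+1)_i}.
\end{split}
\end{equation}
The sum is a rational function of $k$, with value $\binom re$ at $k=0$. It has finitely many zeros unless $r=0$ and $e=1$. This proves the irreducibility assertions, and Theorem~\ref{thm:field} gives $A_n\subset\Gamma$ for $\alpha\ne\beta$.

Suppose that $\alpha,\beta,\alpha+\beta$ are all irrational. A group is a union of three proper subgroups only if they are distinct and have index two (Scorza's theorem). If our three numbers are all quadratic, they generate the same field. So some $\sigma\in\Gal(K/\Q)$ moves all three. By Chebotarev's theorem, $\sigma$ is the Frobenius at a place above a good prime $p\in(n/2,n]$. There \eqref{eq:disc} has the odd valuation $p$, so $\Gamma=S_n$.

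\subsection{Finitely generated fields}

Write $K$ as the fraction field of a normal finitely generated $\Q$-algebra containing $\alpha,\beta$, and $(\alpha-\beta)^{-1}$ if $\alpha\ne\beta$. It has a homomorphism to $\overline\Q$ sending each transcendental member of $\{\alpha,\beta,\alpha+\beta\}$ to an irrational number. Indeed, the possible images of $(\alpha,\beta)$ contain a dense open subset of a point, a curve or the plane. On a curve, the points where a nonconstant function takes a rational value have bounded degree.

The algebraic case applies to the specialized parameters. For large $n$ the specialized polynomial is separable of the same degree, so its Galois group embeds, as a permutation group, in the group over $K$. This proves Theorem~\ref{thm:complex}.

\section{Further questions}\label{sec:further}

For integral parameters, the height bound serves only to control multiplicities.

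\begin{corollary}\label{cor:abc}
Assume the $abc$ conjecture. Then Theorem~\ref{thm:int}(1) holds for all integers $a,b\ge0$, with an absolute $N_0$.
\end{corollary}

\begin{proof}
We may assume $a+b>\exp(n^{1/5})$. Then $u\asymp H$, there are no bad primes, and $\Theta=o(u)$. So Lemmas~\ref{lem:equi} and~\ref{lem:survive} and Proposition~\ref{prop:energy} remain valid. For fixed $k$, the $abc$ conjecture implies that $(x+1)\cdots(x+k)$ has radical $\gg_kx^{k-2}$ \cite[Corollary~1]{Gr}. Hence the clusters with $\nu\ge2$ have weight $O(nu/k)+O_k(n)$.

Take $k$ large and apply Proposition~\ref{prop:energy} with $V=1$; it gives $d\ll(\log n)^2$. In the proof of Proposition~\ref{prop:one}, the clusters with $\nu\ge2$ cost an extra $O(u/k)+O_k(1)$. The contradiction persists.
\end{proof}

We have not removed the height bound unconditionally. Three other points remain. Theorem~\ref{thm:field} omits rational parameters of bounded denominator and size $O(n)$, and among these we treat only the nonnegative integers. We have not determined the Galois group when $a+b=O(n)$ is even and $0<|a-b|<n^{3/5}$; for fixed $a,b$ it is known from \cite{ND}. Finally, deciding between the alternating and symmetric groups in general requires knowing when \eqref{eq:disc} is a square.

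\appendix
\section{The numerical inequality}

\begin{lemma}\label{lem:num}
Let $1\le A\le B$ be real, and let $z\ne1/2$ be algebraic with all conjugates in $(0,1)$. In the notation of Section~\ref{sec:int},
\[
\Lambda\ge\Xi+2\mu(\cV)+0.003.
\]
\end{lemma}

\begin{proof}
Put $S'=\min(S,4)$, $g=B-A$ and $\tau=A/S\le1/2$.

\smallskip\noindent\emph{The lower bound.}
This step is a variant of Schinzel's bound for totally real numbers \cite{Sch}. Let $P=e^{2h(z)}x_0x_1$. Weighted AM--GM gives $\Lambda\ge\log P-S\log(x_0+x_1)$, and $x_0+x_1\le1$.

By the product formula, the geometric means of the conjugates of $z$, $1-z$ and $|1-2z|$ are at least $e^{-h(z)}$. The first two bounds give $P\ge\max(x_0/x_1,x_1/x_0)$. The third, with $(1-2z)^2+4z(1-z)=1$ and AM--GM, gives $e^{-2h(z)}+4x_0x_1\le1$, that is, $x_0x_1\le P/(4P+1)$. Therefore $(x_0+x_1)^2\le(1+P)^2/(4P+1)$, and
\[
\Lambda\ge\log P,\qquad\Lambda\ge\log P+\frac{S'}2\log\frac{4P+1}{(1+P)^2}.
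\]
The last expression increases for $1\le P\le2$. Using the first bound for $P\ge2$, we get
\begin{equation}\label{eq:Lam}
\Lambda\ge\tfrac12S'\log\tfrac54\ge0.1115\,S'.
\end{equation}

\smallskip\noindent\emph{Intervals.}
A point of $\cC$ satisfies $x\ge1/A$ and $\{Sx\}<\{x\}$. For $1\le l<2S$, the set where $\lfloor Sx\rfloor=l$ and $\{Sx\}<\{x\}$ is an interval $I_l$ starting at $l/S$. Its measure $\mu_l$ is zero for $l=S$, and
\[
\mu_l=\min\Bigl(\frac1l,\frac Sl-1\Bigr)\quad(l<S),\qquad
\mu_l=\min\Bigl(\frac{l-S}{l(l-1)},\frac Sl-\frac12\Bigr)\quad(l>S).
\]
Write $\mu(\cC\cap I_l)=t_l\mu_l$ with $0\le t_l\le1$. Then
\begin{equation}\label{eq:Xi}
\Xi=\Sigma+2c_1+1-J,\qquad\Sigma=\sum_{l<S}(2t_l-1)\mu_l,\quad c_1=\sum_{S<l<2S}t_l\mu_l,
\end{equation}
where $J=S\log S-(S-1)\log(S-1)-\sum_{l<S}\mu_l$. The function $J$ is concave between consecutive integers and increases along the integers. So $J\ge0.386$, and $J\ge0.4$ for $S\ge3$.

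If $\{\tau l\}\ne0$, then $\{Ax\}+\{Bx\}\ge1$ from $x=l/S$ until $Ax$ or $Bx$ next reaches an integer. Since $I_l$ has length at most $1/S$ and $x^{-2}$ decreases, we have in all cases
\begin{equation}\label{eq:tent}
t_l\le1-\min\Bigl(\frac{\{\tau l\}}{1-\tau},\frac{1-\{\tau l\}}\tau\Bigr)=\frac{1+\phi_{l+1}-\phi_l}2,\qquad
\phi_l=\frac{\{\tau l\}(1-\{\tau l\})}{\tau(1-\tau)}.
\end{equation}
As $\mu_l$ decreases for $l<S$, partial summation gives, for $l_0<S$,
\begin{equation}\label{eq:abel}
\sum_{l_0\le l<S}(2t_l-1)\mu_l\le\Bigl(\frac1{4\tau(1-\tau)}-\phi_{l_0}\Bigr)\mu_{l_0}.
\end{equation}

\smallskip\noindent\emph{The range $l<S$.}
We claim that
\begin{equation}\label{eq:Sigma}
\Sigma\le-1+\mu_2-0.9\min(g,1/2),\qquad\text{where }\mu_2=\min(1/2,S/2-1).
\end{equation}
The condition $x\ge1/A$ gives $t_l=0$ for $l<\lfloor1/\tau\rfloor$, and $t_2\mu_2\le\max(0,\mu_2-g/2)$.

If $g\ge1$, then $S\ge3$ and $t_1=t_2=0$. With $l_0=\max(3,\lfloor1/\tau\rfloor)$, the right side of \eqref{eq:abel} is at most $4/9$. So $\Sigma\le-3/2+4/9$.

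If $g<1$, then $\mu_2\ge g/2$, and the terms $l=1,2$ give at most $-1+\mu_2-g$. For $S>3$ and $l_0=3$, the right side of \eqref{eq:abel} equals $9g^2\mu_3/(S^2-g^2)\le g^2/5$. This proves \eqref{eq:Sigma}.

\smallskip\noindent\emph{The range $S<l<2S$.}
Let $m_0,m_1$ be the sums of $\mu_l$ over the even and the odd $l$ in this range. They are linear in $S$ between consecutive multiples of $1/2$, with these values:
\[
\begin{array}{c|ccccc}
S&2&5/2&3&7/2&4\\\hline
m_0&0&1/8&1/12&1/8&1/15\\
m_1&1/6&1/12&1/10&3/40&17/140
\end{array}
\]
For $S\ge4$ use $\mu_l\le1/(4S-2)$. There are at most $(S+1)/2$ even $l$, and at most two if $S\le5$. There are at most $\lceil S/2\rceil$ odd $l$, and at most two if $S\le9/2$. Hence, for all $S\ge2$,
\[
m_0\le\frac{1+\min(1,|S-3|)}{12},\qquad m_1\le\frac3{16},\qquad(2+1/S)m_1\le0.45.
\]
If $g\le1/2$ and $l$ is odd, then $\{\tau l\}=1/2-lg/(2S)$, and \eqref{eq:tent} gives $t_l\le(l+1)g/(S+g)\le(2+1/S)g$. So in all cases $2c_1\le2m_0+0.9\min(g,1/2)$.

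By \eqref{eq:Xi} and \eqref{eq:Sigma}, $\Xi\le\mu_2+2m_0-J$. This is at most $S/3-0.719$ for $S\le3$, and at most $S'/6-0.233$ for $S\ge3$. Therefore $\Xi\le0.11\,S'$. With \eqref{eq:Lam}, this proves the lemma when $\cV$ is empty.

\smallskip\noindent\emph{The set $\cV$.}
If $\cV$ is nonempty, then $z=P_1/(P_1+P_2)$ in lowest terms, and $P=P_1P_2\ge2$. If $g\ge1/2$, we use $c_1+\mu(\cV)\le1/2$ to get
\[
\Xi+2\mu(\cV)\le-0.95+2-0.386=0.664<\log2-0.003.
\]
If $g<1/2$, then on $\cV$ we have $\lfloor Ax\rfloor=i$ and $\lfloor Bx\rfloor=i+1$, where $z=i/(2i+1)$. Thus $\mu(\cV)\le g/(i+1)$. For $i\ge2$ we have $\Lambda\ge\log6$, while $\Xi+2\mu(\cV)\le0.44+1/3$.

For $i=1$, a point of $\cV$ satisfies $Sx-3<x$, so $S<4$. The table gives $c_1\le m_0+m_1\le5/24$. Hence
\[
\Xi+2\mu(\cV)\le\tfrac12+0.1g+\tfrac5{12}-0.386<0.6,
\]
while $\Lambda\ge\log2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Cam} P.~J. Cameron, \emph{Permutation groups}, Cambridge University Press, 1999.
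\bibitem{CHS} J.~Cullinan, F.~Hajir and E.~Sell, \emph{Algebraic properties of a family of Jacobi polynomials}, J. Th\'eor. Nombres Bordeaux \textbf{21} (2009), 97--108.
\bibitem{Deng} Z.~Deng, \emph{A proof of the irreducibility conjecture for Legendre polynomials}, arXiv:2609.22336.
\bibitem{FRL} C.~Favre and J.~Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361.
\bibitem{FL} M.~Filaseta and T.-Y. Lam, \emph{On the irreducibility of the generalized Laguerre polynomials}, Acta Arith. \textbf{105} (2002), 177--182.
\bibitem{Gr} A.~Granville, \emph{$ABC$ allows us to count squarefrees}, Internat. Math. Res. Notices (1998), 991--1009.
\bibitem{Hux} M.~N. Huxley, \emph{On the difference between consecutive primes}, Invent. Math. \textbf{15} (1972), 164--170.
\bibitem{Jones} G.~A. Jones, \emph{Primitive permutation groups containing a cycle}, Bull. Aust. Math. Soc. \textbf{89} (2014), 159--165.
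\bibitem{ND} K.-H. Nguyen-Dang, \emph{Arithmetic of Jacobi polynomials}, arXiv:2611.35364.
\bibitem{Sch} A.~Schinzel, \emph{On the product of the conjugates outside the unit circle of an algebraic number}, Acta Arith. \textbf{24} (1973), 385--399.
\bibitem{Sz} G.~Szeg\H o, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.
\end{thebibliography}
\end{document}
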